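\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator*{\argmax}{arg\,max}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Harm Ratio Without Convexity:\\ Tight Guarantees for Discrete Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
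\maketitle

\begin{abstract}
The harm ratio carries the idea of envy over to collective decisions. It measures how much an agent or group could gain at the expense of another while nobody else loses. Ebadian, Freeman, and Shah proved that maximizing Nash welfare gives proportional fairness, and hence a group harm ratio of $1$, whenever the utility set is compact and upper convex. They asked whether ``up to one'' versions of this guarantee hold in discrete settings, and whether the exact guarantee can be achieved in polynomial time.

We extend their theorem to every compact utility set, with an additive error that vanishes under upper convexity. We then determine the best possible error in the standard discrete domains. It is one good for indivisible goods and reviewer assignment, and $\Theta(\sqrt n)$ items for committee elections and public decisions with $n$ agents. For participatory budgeting it is unbounded, already with six voters. The lower bounds hold even for the individual harm ratio. Finally, for linear utilities over a rational polytope, we compute an outcome with a group harm ratio of exactly $1$ in polynomial time.
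\end{abstract}

\section{Introduction}

Many collective decisions are discrete. A city funds a project or rejects it, a candidate wins a seat or loses it, and a reviewer is assigned a whole paper. Exact fairness is often impossible in such settings, so fair division research asks for fairness up to the value of a few items, ideally one.

The \emph{harm ratio} of Ebadian, Freeman, and Shah~\cite{EFS} is a criterion that makes sense in all of these settings. Agent $i$ has a complaint against agent $j$ if some other outcome more than doubles $i$'s utility and hurts nobody except possibly $j$. An outcome without such complaints has an individual harm ratio (IHR) of $1$. The group harm ratio (GHR) treats complaints between groups in the same way. The main theorem of~\cite[Theorem~2]{EFS} says that if the set of feasible utility vectors is compact and upper convex, then every maximum Nash welfare (MNW) outcome is proportionally fair, and therefore has a GHR of $1$.

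Upper convexity fails in all three domains studied experimentally in~\cite{EFS}: indivisible goods, peer review, and participatory budgeting. A natural remedy is to round a fractional solution so that everyone loses at most a few items. This is not enough. A complaining agent may rearrange the entire outcome, and so she can collect what the rounding took from all the other agents. \emph{How much of the guarantee survives without convexity?}

\subsection{Our Contributions}

In Section~\ref{sec:general}, we remove the convexity hypothesis. We measure the nonconvexity of a compact utility set by a \emph{rounding radius} $r$, and show that proportional fairness and GHR can be achieved up to an additive error of $2r$ (Theorem~\ref{thm:general}). The constant $2$ is optimal, and the case $r=0$ contains the theorem of~\cite{EFS}.

In Sections~\ref{sec:private}--\ref{sec:pb}, we answer the ``up to one'' question of~\cite{EFS} for additive utilities. The answer depends on the domain.

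\begin{center}
\begin{tabular}{lll}
\toprule
Domain & Best possible error & \\
\midrule
Indivisible goods, peer review & one good & Theorem~\ref{thm:assign}\\
Committees, public decisions, matroids & $\Theta(\sqrt n)$ items & Theorems~\ref{thm:matroid} and~\ref{thm:committee}\\
Participatory budgeting & unbounded, even for $n=6$ & Theorem~\ref{thm:pb}\\
\bottomrule
\end{tabular}
\end{center}

\noindent The upper bounds hold for GHR, even when complaints may propose lotteries, and they come with exact Pareto optimality. The lower bounds hold for IHR, and use only complaints that propose feasible discrete outcomes.

In Section~\ref{sec:computation}, we return to the convex case and answer the computational question of~\cite{EFS}. For linear utilities over a rational polytope, an outcome with a GHR of exactly $1$ can be found in polynomial time (Theorem~\ref{thm:exact}).

\subsection{Significance and Relation to Prior Work}

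\begin{enumerate}
\item For indivisible goods, Pareto optimality is compatible with envy-freeness up to one good~\cite{CKMPSW,BKV}, and up-to-one relaxations of group fairness can be guaranteed~\cite{CFSV}. These fairness notions leave the bundles of third parties untouched. Theorem~\ref{thm:assign} lets a complaint reshuffle them, and also allows quotas and conflicts. MNW does not achieve this guarantee up to any fixed number of goods (Example~\ref{ex:mnw}).

\item For indivisible public goods, most work concerns the core, which is the part of GHR where the complaining group may hurt everyone else. Fain, Munagala, and Shah~\cite{FMS} obtain a constant additive error for the core under matroid constraints. Becker, Greger, and Peters~\cite{BGP} recently proved that the core of an approval-based committee election is nonempty. Skowron, as reported in~\cite{PV}, obtained the core up to one project in participatory budgeting. Theorems~\ref{thm:committee} and~\ref{thm:pb} show that none of these guarantees extends to the harm ratio.

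\item For polytopes, \cite{EFS} computes a $(1+\epsilon)$-GHR outcome in time polynomial in $1/\epsilon$, and \cite{FMS} approximates the fractional core in time polynomial in $\log(1/\epsilon)$. The obstacle to exactness is that the MNW solution can be irrational. Theorem~\ref{thm:exact} finds a nearby rational outcome that satisfies every GHR constraint, and so lies in the core.
\end{enumerate}

\section{Model}

We use the public outcomes model of~\cite{EFS}. There are $n\ge2$ agents $N=\{1,\ldots,n\}$, a set of outcomes $\Out$, and utility functions $u_i:\Out\to\R_{\ge0}$, none identically zero. The \emph{utility set} is $\U=\{u(o):o\in\Out\}$. We identify an outcome with its utility vector, and compare vectors coordinatewise. The set $\U$ is \emph{upper convex} if every convex combination of two of its points is at most some point of $\U$. By induction, the same then holds for every point of $\conv\U$. An \emph{MNW outcome} maximizes $\prod_i x_i$ over $x\in\U$.

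\subsection{Fairness}

We relax the harm ratio by giving each complaining agent $i$ an allowance $\delta_i\ge0$. Third parties get no allowance, so a complaint only has to keep them as happy as they were.

\begin{definition}[Harm Ratio up to $\delta$]\label{def:ghr}
An outcome $x\in\U$ is \emph{GHR up to $\delta$} if there are no nonempty $S,T\subseteq N$ and $y\in\U$ such that
\begin{enumerate}
\item $y_i\ge x_i+\frac{|T\setminus S|}{|S|}(x_i+\delta_i)$ for all $i\in S$, with at least one strict inequality, and
\item $y_k\ge x_k$ for all $k\notin S\cup T$.
\end{enumerate}
It is \emph{IHR up to $\delta$} if there are no distinct $i,j\in N$ and $y\in\U$ such that $y_i>2x_i+\delta_i$ and $y_k\ge x_k$ for all $k\ne i,j$.
\end{definition}

For $\delta=0$, these are the notions $1$-GHR and $1$-IHR of~\cite{EFS}. For every $\delta$, the group version implies the individual version (take $S=\{i\}$ and $T=\{j\}$) and Pareto optimality (take $S=T=N$).

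An outcome $x$ is proportionally fair (PF) if it is positive and maximizes welfare with weights $1/x_i$. We allow each denominator to be rounded up by at most $\delta_i$, as in Jefferson's method of apportionment~\cite{BY}.

\begin{definition}[Proportional Fairness up to $\delta$]\label{def:pf}
An outcome $x\in\U$ is \emph{PF up to $\delta$} if there is $b\in\R^n_{>0}$ with $x\le b\le x+\delta$ such that $\sum_i (y_i-x_i)/b_i\le0$ for all $y\in\U$.
\end{definition}

The implication from PF to GHR in~\cite{EFS} carries over.

\begin{proposition}[PF $\Rightarrow$ GHR]\label{prop:pf}
An outcome that is PF up to $\delta$ is GHR up to $\delta$, even if $y$ ranges over $\conv\U$ in Definition~\ref{def:ghr}.
\end{proposition}

\begin{proof}
By linearity, $\sum_i (y_i-x_i)/b_i\le0$ on $\conv\U$. Suppose that $S,T,y$ witness a violation. Since $b\le x+\delta$, the terms in $S$ sum to more than $|T\setminus S|$. Since $x\le b$, each term in $T\setminus S$ is at least $-1$. All other terms are nonnegative, so the sum is positive, a contradiction.
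\end{proof}

\subsection{Discrete Domains}

In each domain below, there is a finite set $M$ of items, and utilities are additive with item values $v_{ig}\ge0$. Write $v_i^{\max}=\max_g v_{ig}$. A property holds \emph{up to $\beta$ items} if it holds up to $\delta$ for $\delta_i=\beta v_i^{\max}$.

\begin{enumerate}
\item \emph{Assignment.} An outcome is a matrix $A\in\{0,1\}^{N\times M}$ that vanishes on a given set of forbidden pairs, and whose row and column sums lie in given integer intervals. Agent $i$ has utility $\sum_g v_{ig}A_{ig}$, and we set $v_{ig}=0$ on forbidden pairs. This covers indivisible private goods, as well as peer review with conflicts of interest.
\item \emph{Matroid constraints.} An outcome is a basis $W$ of a matroid on $M$, and $u_i(W)=\sum_{g\in W}v_{ig}$. Uniform matroids give committee elections, which are \emph{approval-based} if all values are $0$ or $1$. Partition matroids give public decisions~\cite{CFS}.
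\item \emph{Participatory budgeting.} Items, now called projects, have costs. An outcome is a set $W$ whose total cost is at most a budget $B$, and $u_i(W)=\sum_{g\in W}v_{ig}$.
\end{enumerate}

\section{Shifted Nash Welfare Solution}\label{sec:general}

Let $\U$ be compact. For $w\in\R^n_{>0}$, let $\U_w=\argmax_{x\in\U}w\cdot x$. We measure nonconvexity by how far the sets $\U_w$ are from being convex.

\begin{definition}[Rounding Radius]
A vector $r\in\R^n_{\ge0}$ is a \emph{rounding radius} of $\U$ if, for every $w\in\R^n_{>0}$ and $y\in\conv\U_w$, some $x\in\U_w$ satisfies $|x_i-y_i|\le r_i$ for all $i$.
\end{definition}

Every compact set has a rounding radius. Our solution shifts the utilities by $r$, maximizes Nash welfare over lotteries, and then rounds.

\begin{theorem}\label{thm:general}
Let $\U$ be compact with rounding radius $r$. Let $y$ maximize $\prod_i(y_i+r_i)$ over $\conv\U$, and put $w_i=1/(y_i+r_i)$.
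\begin{enumerate}
\item Some $x\in\U_w$ satisfies $|x_i-y_i|\le r_i$ for all $i$. Every such $x$ is PF up to $2r$, and hence GHR up to $2r$.
\item If $\U$ is upper convex, then $r=0$ is a rounding radius, and the resulting outcomes $x$ are exactly the MNW outcomes.
\item The constant $2$ cannot be reduced, even for IHR.
\end{enumerate}
\end{theorem}

\begin{proof}
The compact set $\conv\U$ contains a positive vector, namely the average of the agents' favorite outcomes. So $y$ exists and $b=y+r$ is positive. Differentiating $\sum_i\log(y_i+r_i)$ in the direction of any $y'\in\U$ gives $w\cdot(y'-y)\le0$. Thus $y$ maximizes $w$ over $\conv\U$, which means that $y\in\conv\U_w$. The rounding radius now provides $x$. Any such $x$ maximizes $w$ over $\U$ and satisfies $x\le b\le x+2r$. This proves the first part.

Let $\U$ be upper convex. For any positive $w'$, each $y'\in\conv\U_{w'}$ is at most some $z\in\U$. Since $w'\cdot z\le w'\cdot y'$, we have $z=y'$. Hence $0$ is a rounding radius. Similarly, the Nash product has the same maximum over $\U$ as over $\conv\U$, and every maximizer lies in $\U$.

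Finally, $\U=\{(1,0),(0,1)\}$ has rounding radius $(\frac12,\frac12)$. The agent with utility $0$ has a complaint whenever her allowance is less than $1$.
\end{proof}

The derivative argument is the classical one~\cite{Kelly,EFS}, and shifted Nash products also appear in~\cite{FMS}. What Proposition~\ref{prop:pf} needs in addition is that the rounded outcome still maximizes $w$ and stays below $b$. The next example shows that maximizing Nash welfare over $\U$ itself does not work.

\begin{example}\label{ex:mnw}
There are three agents, a good $g$, and three piles of $q$ identical goods each. The table gives the values of $g$ and of the entire piles.
\[
\begin{array}{c|cccc}
 & \text{pile 1} & \text{pile 2} & \text{pile 3} & g\\ \hline
u_1 & 1 & 1 & 1/3 & 0\\
u_2 & 0 & 1 & 0 & 1\\
u_3 & 0 & 0 & 1/3 & 2/3
\end{array}
\]
If agent $2$ gets $g$, then $u_3\le1/3$ and the utilities sum to at most $10/3$, so their product is at most $3/4$. Otherwise they sum to at most $3$. Since $(1,1,1)$ is feasible, it is the unique MNW utility vector. But giving $g$ to agent $2$ and everything else to agent $1$ yields $(7/3,1,0)$. As $v_1^{\max}=1/q$, MNW is not IHR up to $\beta$ items for any $\beta<q/3$.
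\end{example}

\section{Private Goods and Peer Review}\label{sec:private}

Rounding a fractional assignment can move a utility by almost one good in either direction, so a fixed shift costs two goods. We reach one good by letting the shift depend on the fractional assignment.

We use the decomposition theorem of Budish, Che, Kojima, and Milgrom~\cite[Theorem~1]{BCKM}. Let $\mathcal H$ be a union of two laminar families of subsets of $N\times M$ that contains all singletons. Then every real matrix $z$ is a convex combination of integer matrices whose sum over each $H\in\mathcal H$ is the floor or the ceiling of the sum of $z$ over $H$.

\begin{theorem}\label{thm:assign}
Every feasible assignment instance has an outcome $A$ that is PF up to $\delta$, and hence GHR up to $\delta$, where $\delta_i$ is agent $i$'s highest value for a good not assigned to her (or $0$ if there is none).
\end{theorem}

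\begin{proof}
Let $m=|M|$, and let $P$ be the polytope of matrices in $[0,1]^{N\times M}$ that satisfy the constraints. For each agent $i$, list the goods in order of nonincreasing value, with values $v_{i(1)}\ge\cdots\ge v_{i(m)}$, and put $v_{i(m+1)}=0$. Let $d_{ik}=v_{i(k)}-v_{i(k+1)}\ge0$, and let $s_{ik}(z)\in[0,k]$ be the total amount of her first $k$ goods that she receives in $z\in P$. Then
\[
u_i(z)=\sum_{k=1}^m d_{ik}\,s_{ik}(z).
\]
For $s\in[0,k]$, define the nonempty interval $J_k(s)=\bigl[\lceil s\rceil,\lfloor s\rfloor+1\bigr]\cap[1,k]$. The graph of $J_k$ is a closed staircase. Hence
\[
B_i(z)=\Bigl\{\sum_{k} d_{ik}t_{k} : t_{k}\in J_k(s_{ik}(z))\text{ for all }k\Bigr\}
\]
has a closed graph, and its values are nonempty subintervals of $I_i=[v_i^{\max},mv_i^{\max}]$. Consider the correspondence
\[
(z,b)\ \longmapsto\ \Bigl(\argmax_{z'\in P}\sum_i \frac{u_i(z')}{b_i}\Bigr)\times\prod_i B_i(z)
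\]
on the compact convex set $P\times\prod_i I_i$. It has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $(z,b)$. Write $b_i=\sum_k d_{ik}t_{ik}$ with $t_{ik}\in J_k(s_{ik}(z))$.

Decompose $z$ using the prefixes of the agents' lists as one laminar family, and the columns and singletons as the other. Let $A$ be a matrix with positive coefficient. All matrices in the decomposition are feasible and $z$ maximizes $\sum_i u_i/b_i$, so $A$ maximizes it too. Since $s_{ik}(A)$ is the floor or the ceiling of $s_{ik}(z)$,
\[
0\le t_{ik}-s_{ik}(A)\le1 .
\]
Let $k_0$ be the position of the first good on $i$'s list that she does not receive, or $m+1$ if there is none. For $k<k_0$, we have $k=s_{ik}(A)\le t_{ik}\le k$. Therefore
\[
0\le b_i-u_i(A)\le\sum_{k\ge k_0}d_{ik}=v_{i(k_0)}=\delta_i .\qedhere
\]
\end{proof}

Two agents and one good show that no smaller fraction of a good suffices. Rounding the prefixes of each agent's list is an idea from~\cite{BCKM}. Fixed points over welfare weights were used for indivisible items by Igarashi and Meunier~\cite{IM}, Mahara~\cite{Mahara}, and Barman and Verma~\cite{BV}. The last of these is the closest to Theorem~\ref{thm:assign}. For unconstrained allocations, it obtains a fractionally Pareto optimal allocation in which each agent can remove her envy by changing one item of her own bundle. Its price threshold plays a role similar to that of $b$.

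\section{Committees and Public Decisions}\label{sec:matroid}

When items are public, one item affects many agents at once, and rounding becomes a discrepancy problem.

\subsection{Upper Bound}

\begin{theorem}\label{thm:matroid}
Under any matroid constraint, some outcome is PF, and hence GHR, up to $180\sqrt n$ items.
\end{theorem}

We need a matroid version of Spencer's theorem~\cite{Spencer} that stays on a given face. Rounding of this kind is due to Bansal and Nagarajan~\cite{BN}. For completeness, we prove the form we need by a second-order potential argument, in the spirit of~\cite{PesentiVladu}.

\begin{lemma}\label{lem:round}
Suppose that all values lie in $[0,1]$. For every point $z$ of a matroid base polytope, the minimal face containing $z$ has a vertex $z^*$ with $|u_i(z^*)-u_i(z)|\le90\sqrt n$ for all $i$.
\end{lemma}

\begin{proof}
Let $Q(z)$ be the minimal face containing $z$, and let $f(z)$ count the fractional coordinates of $z$. These are exactly the coordinates that vary on $Q(z)$. The directions of a face are spanned by its edges, and each edge of a base polytope changes two coordinates~\cite{GGMS}. Hence $f(z)\le2\dim Q(z)$.

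First replace $z$ by a vertex of $\{z'\in Q(z):u(z')=u(z)\}$. Now $\dim Q(z)\le n$, so $f(z)\le2n$. Suppose that $f=f(z)>0$. We show how to halve $f$ within $Q(z)$ while changing each utility by at most $12(nf)^{1/4}$.

Put $t_i(z')=u_i(z'-z)/\sqrt f$. Along $Q(z)$, its gradient has Euclidean norm at most $1$. Define $\tau>0$ by $\cosh(\tau/3)-1=8n/f$. Since $\cosh a-1\ge a^4/24$, we have $\tau\le12(n/f)^{1/4}$. Let $z'$ maximize
\[
\Phi(z')=\|z'-z\|_2^2-\frac fn\sum_i\bigl(\cosh(t_i(z')/3)-1\bigr)
\]
over the points of $Q(z)$ with $|t_i(z')|\le\tau$ for all $i$. Utilities change by at most $\tau\sqrt f\le12(nf)^{1/4}$.

As $\Phi(z')\ge\Phi(z)=0$ and $\|z'-z\|_2^2\le f$, we have $\sum_i(\cosh(t_i(z')/3)-1)\le n$. So at most $f/8$ of the constraints $|t_i|\le\tau$ are tight. Let $E$ be the space of directions of $Q(z')$ that preserve the tight constraints. Then $z'$ is a local maximum of $\Phi$ on $z'+E$, so the Hessian has nonpositive trace on $E$. This gives
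\[
2\dim E\le\frac{f}{9n}\sum_i\cosh(t_i(z')/3)\le\frac{2f}{9}.
\]
Thus $\dim Q(z')\le f/9+f/8<f/4$, and $f(z')<f/2$.

Repeating this step ends at a vertex. The total change in each utility is at most
$12(2n^2)^{1/4}\sum_{k\ge0}2^{-k/4}<90\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Rescale so that $v_i^{\max}=1$ for all $i$. Each $y\in\conv\U_w$ equals $u(z)$ for a point $z$ on the face of the base polytope that maximizes $w\cdot u$. Lemma~\ref{lem:round} rounds $z$ within this face. So $r_i=90\sqrt n$ defines a rounding radius, and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Lower Bound}

Hadamard matrices are a standard source of $\sqrt n$ lower bounds, in discrepancy theory~\cite{Spencer} and in fair division among groups~\cite{MS}. High discrepancy alone does not give a bound for IHR, because it also makes it hard for a complaint to keep the third parties happy. We therefore add many slightly inefficient candidates. A complaint can afford enough of them to restore the utilities of the third parties. A committee that uses them to cancel the discrepancy creates waste, which a complaint can collect.

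\begin{theorem}\label{thm:committee}
There is a constant $c>0$ such that, for all sufficiently large $n$, some approval-based committee election with $n$ voters has no committee that is IHR up to $c\sqrt n$ items. The same holds for public decisions with values in $\{0,1\}$.
\end{theorem}

\noindent\textbf{The election.} Let $m=2^d$ be large, and put
\[
K=144,\qquad n=32Km,\qquad \kappa=4Km,\qquad R=2Km,\qquad G=Km/4 .
\]
Note that $\kappa R=nG$ and $\kappa=16G$. The committee size is $\kappa$. There are $m-1$ \emph{heavy} voters, identified with the nonzero vectors of $\F_2^d$, and the other voters are \emph{light}. To describe the candidates, let $w_i=K$ for heavy voters and $w_i=1$ for light voters.

For $t\in\F_2^d$, let $P_t$ be the set of heavy voters $k$ with $\langle k,t\rangle=1$. In particular, $P_0=\emptyset$. A set $X\subseteq N$ is \emph{regular} if its heavy part is some $P_t$. It is \emph{admissible} if it is regular and $w(X)\le R$, or irregular and $w(X)\le R-1$. For every admissible $X$, there are $\kappa$ candidates approved by exactly the voters in $X$. A committee is thus any multiset of $\kappa$ admissible sets. The same utility set arises from $\kappa$ issues whose alternatives are the admissible sets.

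The next lemma supplies the committees that complaints will propose.

\begin{lemma}\label{lem:realize}
Fix a heavy voter $h$. Let $e_h\in\{0,m/2\}$, and let $e_k=m/4$ for all other heavy voters $k$. Let $\Delta\ge\ln(2m)$ be an integer. Suppose that $y\in\Z^n_{\ge0}$ satisfies
\begin{itemize}
\item $y_k\le\kappa$ and $|y_k-e_k|\le\Delta$ for every heavy voter $k$,
\item $y_l\le\kappa/2$ for every light voter $l$, and
\item $w\cdot y\le\kappa R-17\Delta$.
\end{itemize}
Then $y\in\U$.
\end{lemma}

\begin{proof}
We first choose the heavy parts of the $\kappa$ members. Take the $m/2$ sets $P_t$ with $\langle h,t\rangle=1$ if $e_h=m/2$, and those with $\langle h,t\rangle=0$ otherwise. Pad the list with $\kappa-m/2$ empty sets. Distinct nonzero vectors are linearly independent over $\F_2$, so each heavy voter $k$ lies in exactly $e_k$ sets of the list.

We mark at most $17\Delta$ sets so that each heavy $k$ belongs to at least $\min(\Delta,e_k)$ marked sets and is missing from at least $\min(\Delta,\kappa-e_k)$ marked sets. If $\Delta>\kappa-m/2$, mark all $\kappa\le2\Delta$ sets. Otherwise, mark $\Delta$ padding sets, and mark at most $16\Delta$ of the first $m/2$ sets as follows. If $\Delta\ge m/16$, mark them all. If $\Delta<m/16$, mark each independently with probability $16\Delta/m$. By Markov's inequality, more than $16\Delta$ are marked with probability at most $1/2$. A voter with $e_k>0$ lies in at least $4\Delta$ marked sets in expectation. By the Chernoff bound, she lies in fewer than $\Delta$ with probability at most $\exp(-9\Delta/8)\le1/(2m)$. There are $m-1$ heavy voters, so a suitable marking exists.

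Now add each heavy voter $k$ to marked sets, or delete her from them, until she lies in $y_k$ sets. At most $17\Delta$ sets become irregular.

Let $\rho_s$ be the number of light voters that the $s$th set can take while remaining admissible. Then $R/2\le\rho_s\le R$, and $\sum_s\rho_s\ge\sum_{l\text{ light}}y_l$ by the bound on $w\cdot y$. The matrix with entries $y_l\rho_s/\sum_{s'}\rho_{s'}$ has row sums $y_l$, column sums at most $\rho_s$, and entries in $[0,1]$. By integrality of flows, some $0/1$ matrix has the same row sums and obeys the same column bounds. It specifies the light parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:committee}]
Let $\beta=\lfloor\sqrt m/2600\rfloor$, and take $m$ large enough that $\beta\ge\ln(2m)$. Fix a committee with utility vector $x$. We find voters $i\ne j$ and $y\in\U$ with $y_i=2x_i+\beta$ and $y_k=x_k$ for all $k\ne i,j$.

\emph{Light voters.} Suppose that $x_j\ge2x_i+\beta$ for two light voters $i,j$. Then at least $x_i+\beta$ members contain $j$ but not $i$. Replacing $j$ by $i$ in that many members preserves admissibility and gives $y$. Otherwise, since some light voter has utility at most $nG/(n-m)\le1.01G$, every light voter has utility at most $3G$. We assume this from now on.

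\emph{Discrepancy.} Define
\[
L=\kappa R-w\cdot x,\qquad D=\max_{k\text{ heavy}}|x_k-m/4|,\qquad \gamma=\max_{k\text{ heavy},\ l\text{ light}}|Kx_k-x_l| .
\]
At most $L$ members are irregular. Let $z_t$ count the members with heavy part $P_t$. Every heavy voter lies in $m/2$ of the sets $P_t$, so each of the $m-1$ coordinates of
\[
\xi=\sum_{t\ne0}\bigl(z_t-\tfrac12\bigr)\one_{P_t}
\]
has absolute value at most $D+L$. The Gram matrix of the vectors $\one_{P_t}$ with $t\ne0$ is $\frac m4(I+J)$, where $J$ is the all-ones matrix. As the $z_t$ are integers, $\|\xi\|_2^2\ge\frac m4\cdot\frac{m-1}4$. Hence $D+L\ge\sqrt m/4$.

The numbers $w_ix_i$ have mean $G-L/n$ and differ pairwise by at most $2\gamma$. So $KD\le2\gamma+L/n$, which gives $\gamma+L\ge72D$. It follows that also $\gamma+L\ge\max(D,L)\ge\sqrt m/8$. Averaging the two bounds,
\begin{equation}\label{eq:surplus}
\gamma+L\ \ge\ 36D+\sqrt m/16\ \ge\ 17(2D+\beta)+K\beta .
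\end{equation}

\emph{The complaint.} Choose $i,j$, one heavy and one light, with $w_jx_j-w_ix_i=\gamma$. Put $y_i=2x_i+\beta$, $y_j=0$, and $y_k=x_k$ otherwise. Let $h$ be the heavy one of the two, with $e_h=m/2$ if $h=i$ and $e_h=0$ if $h=j$. Let $\Delta=2D+\beta$. Then $|y_k-e_k|\le\Delta$ for every heavy $k$. Since $w_ix_i\le w_jx_j$ and one of the two is light, $x_i\le3G$, and so $y_i\le7G\le\kappa/2$. Finally, by~\eqref{eq:surplus},
\[
w\cdot y=\kappa R-L-\gamma+w_i\beta\le\kappa R-17\Delta .
\]
Lemma~\ref{lem:realize} gives $y\in\U$.

For a general large $n$, take the largest $m=2^d$ with $32Km\le n$, and add voters who approve every candidate. Their utility is constant, and $\beta=\Omega(\sqrt n)$.
\end{proof}

\section{Participatory Budgeting}\label{sec:pb}

With equal costs, Theorem~\ref{thm:matroid} bounds the error in terms of $n$. With unequal costs, no such bound exists.

\begin{theorem}\label{thm:pb}
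For every $\beta>0$, there is a participatory budgeting instance with six voters in which no outcome is IHR up to $\beta$ items.
\end{theorem}

In the construction, voter $\vp$ is served by whole blocks and one optional half-block. Any remainder must be bought at a small surcharge. Voters $0,1,2$ can transfer utility among themselves, and such a transfer shifts this remainder. Voters $\va$ and $\vb$ make the effective price of the half-block oscillate, so that whenever the remainder is small, the decision on the half-block is the wrong one. Some transfer then always saves money.

\begin{proof}
Fix $\beta$, and let $m$ be a sufficiently large integer. Constants in $O(\cdot)$ depend only on $\beta$. The voters are $\vp,\va,\vb,0,1,2$. Put $B=6m$, $\epsilon=m^{-3}$, and $d_k=k/(3m)$ for $k\in\{0,1,2\}$. Define $\psi_\va,\psi_\vb$ on $[0,B]$ by $\psi_\va(0)=\psi_\vb(0)=0$ and
\[
\psi_\vb'(t)=\epsilon(40t+1),\qquad \psi_\va'(t)=\psi_\vb'(t)+\epsilon\cos\bigl(2\pi(5t+\tfrac3{16})\bigr).
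\]
Both functions are nondecreasing, convex (as $40>10\pi$), and bounded by $O(1/m)$.

\emph{The projects.} Each project costs the total utility it provides plus a surcharge.
\begin{center}
\begin{tabular}{lll}
\toprule
Project & Utilities & Surcharge\\
\midrule
block ($B$ copies) & $1$ to $\vp$, \ $2\epsilon$ to $\vb$ & $0$\\
half-block (one copy) & $1/2$ to $\vp$, \ $\epsilon$ to $\va$ & $0$\\
\midrule
amount $t$ of filler & $t$ to $\vp$, \ $2\epsilon t$ to $\vb$ & $\epsilon^2t$\\
amount $t$ of $k$'s project, $k\in\{0,1,2\}$ & $t$ to $k$, \ $d_kt$ to $\vp$, \ $2\epsilon d_kt$ to $\vb$ & $0$\\
amount $t$ of $\va$'s project & $t$ to $\va$ & $\psi_\va(t)$\\
amount $t$ of $\vb$'s project & $t$ to $\vb$ & $\psi_\vb(t)$\\
\bottomrule
\end{tabular}
\end{center}
The six projects in the lower part are described as divisible, with $t\in[0,B]$. In the actual instance, each is cut into consecutive pieces of length $\epsilon^3$. Every piece is a separate project, with the corresponding increments of utility and cost. By convexity, a set of pieces costs at least as much as the same amount of the divisible project. Conversely, divisible amounts can be rounded up to whole pieces at an extra cost of $O(\epsilon^3)$, which hurts nobody. We have $v_\vp^{\max}=1$, $v_\va^{\max},v_\vb^{\max}\le2\epsilon$, and $v_k^{\max}=\epsilon^3$.

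Let $\theta\in\{0,1\}$ indicate whether the half-block is funded, and let $\fr$ denote the fractional part. For a utility vector $y$, define
\begin{align*}
\ell(y)&=y_\vp-\textstyle\sum_{k=0}^2 d_ky_k,\\
\Psi_\theta(y)&=\psi_\va(y_\va-\epsilon\theta)+\psi_\vb(y_\vb-2\epsilon y_\vp+\epsilon\theta),\\
C_\theta(y)&=\textstyle\sum_i y_i+\epsilon^2\fr\bigl(\ell(y)-\theta/2\bigr)+\Psi_\theta(y).
\end{align*}
The vector $y$ and the choice $\theta$ determine the amounts of the five voters' projects. The number of blocks plus the amount of filler must equal $\ell(y)-\theta/2$. So an outcome with utility vector $y$ and choice $\theta$ costs at least $C_\theta(y)$. Divisible amounts attain this cost for $y\in[0,B]^6$, provided that $\ell(y)\ge\theta/2$ and the arguments of $\psi_\va,\psi_\vb$ lie in $[0,B]$.

Suppose that an outcome with utility vector $x$ and choice $\theta$ is IHR up to $\beta$ items. Let $L=B-\sum_ix_i\ge0$.

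\emph{The utilities are nearly equal.} Consider $y\ge0$ with $\sum_iy_i\le B$, so that $\sum_kd_ky_k\le4$. Raise $y_\vp$ to at least $4$, then raise $y_\vb$ to at least $2\epsilon y_\vp$, and omit the half-block. This gives a set of projects with utilities at least $y$ and cost at most $\sum_iy_i+O(1)$. If $y_\vp\ge4$ from the start, the cost is at most $\sum_iy_i+O(1/m)$.

Consequently, by hurting only $j$, any voter $i\ne j$ can obtain at least $x_i+x_j+L-O(1)$. So $x_j+L\le x_i+O(1)$ for all $i\ne j$. It follows that $L=O(1)$ and that every utility is $m+O(1)$. In particular $x_\vp\ge4$, so for distinct $i,j\ne\vp$ the same argument gives $x_j+L\le x_i+O(1/m)$. Thus $L=O(1/m)$, and the five voters other than $\vp$ all have utility $x_\va+O(1/m)$. Since $\sum_kd_kx_k=1+O(1/m)$, we obtain
\[
\ell(x)=B-1-5x_\va+O(1/m).
\]
By the mean value theorem, $\Psi_1(x)-\Psi_0(x)=-\epsilon(\psi_\va'(t)-\psi_\vb'(t'))$ for some $t,t'=x_\va+O(1/m)$. As $B-1$ is an integer, this equals $-\epsilon^2\bigl(\cos(2\pi(\ell(x)-\frac3{16}))+O(1/m)\bigr)$. Put $\lambda=\fr(\ell(x)-\theta/2)$. For either value of $\theta$, we get
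\begin{equation}\label{eq:switch}
\Psi_{1-\theta}(x)-\Psi_\theta(x)=-\epsilon^2\Bigl(\cos\bigl(2\pi(\lambda-\tfrac3{16})\bigr)+O(1/m)\Bigr).
\end{equation}

\emph{The complaint.} Let $i$ have the least utility among voters $0,1,2$, and let $j\equiv i-1\pmod 3$. Put $y_i=x_i+x_j\ge2x_i$ and $y_j=0$, and let $y$ agree with $x$ elsewhere. The total utility and both functions $\Psi_0,\Psi_1$ are the same at $y$ as at $x$. Moreover,
\[
\ell(y)-\ell(x)=(d_j-d_i)x_j\equiv-\tfrac13+O(1/m)\pmod 1 .
\]
If $\lambda\ge3/8$, keep $\theta$. The remainder becomes $\lambda-\frac13+O(1/m)$, so
\[
C_\theta(y)=C_\theta(x)-\epsilon^2\bigl(\tfrac13+O(1/m)\bigr).
\]
If $\lambda<3/8$, switch to $1-\theta$. The remainder becomes $\lambda+\frac16+O(1/m)$, while the cosine in~\eqref{eq:switch} is at least $\cos(3\pi/8)>\frac13$. So
\[
C_{1-\theta}(y)\le C_\theta(x)-\epsilon^2\bigl(\tfrac16+O(1/m)\bigr).
\]
Since $C_\theta(x)\le B$, in both cases divisible amounts attain $y$ at cost at most $B-\epsilon^2/10$. Add an amount $\epsilon^2/40$ of $i$'s project, which costs at most $\epsilon^2/20$, and round up to whole pieces. The result is within budget and hurts only $j$. It gives $i$ at least $2x_i+\epsilon^2/40>2x_i+\beta v_i^{\max}$, a contradiction.
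\end{proof}

Theorem~\ref{thm:pb} also explains why the rounding radius is defined through the sets $\U_w$. In participatory budgeting, every point of $\conv\U$ comes from a fractional outcome with at most $n+1$ fractional projects. Dropping these projects gives a point of $\U$ within $n+1$ items of it. So closeness of $\U$ to $\conv\U$ cannot replace the rounding radius in Theorem~\ref{thm:general}, even at the cost of a factor depending on $n$.

\section{Computation}\label{sec:computation}

We now make the convex case algorithmic. An arbitrary approximation of the MNW vector may slightly violate a GHR constraint. We choose an approximation whose error is much smaller than the reciprocal of its denominator, so that any violation would be too small for a rational number of its size. This use of Diophantine approximation follows~\cite{GLS,FT}.

We need the algorithm of Lenstra, Lenstra, and Lov\'asz~\cite{LLL}. Given a rational vector $\tilde x\in\R^n$ and a rational $\epsilon\in(0,1)$, it finds in polynomial time $p\in\Z^n$ and an integer $q$ with $1\le q\le2^{n^2}\epsilon^{-n}$ and $\|q\tilde x-p\|_\infty\le\epsilon$.

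\begin{theorem}\label{thm:exact}
Suppose that $\Out$ is a polytope given by rational inequalities, and that the utilities are linear with rational coefficients. Then a rational $1$-GHR outcome can be computed in polynomial time.
\end{theorem}

\begin{proof}
The vertices of $\U$ have polynomial encoding length. By the standard bounds relating vertex and facet complexity~\cite[Chapter~6]{GLS}, we can compute an integer $\Gamma\ge2$ of polynomial length such that
\begin{itemize}
\item $\U\subseteq[0,\Gamma]^n$ and $\max_{y\in\U}y_i\ge n/\Gamma$ for every $i$, and
\item $\U$ is defined by some system of integer inequalities $a\cdot y\le c$ with $\|a\|_1\le\Gamma$.
\end{itemize}
We do not need to compute this system. Let $x^*$ be the MNW vector. It is PF, so $\sum_k y_k/x_k^*\le n$ on $\U$, and hence $x_i^*\ge1/\Gamma$ for all $i$.

Put $\epsilon=1/(4n^2\Gamma^{n+2})$. The function $\sum_i\log y_i$ is $\Gamma^{-2}$-strongly concave on $\U\cap[1/\Gamma,\Gamma]^n$. So the ellipsoid method finds in polynomial time a rational $\tilde x$ with $\|\tilde x-x^*\|_\infty\le2^{-n^2}\epsilon^{n+1}$. Compute $p$ and $q$ as above, and let $x=p/q$. Then $\|p-qx^*\|_\infty\le2\epsilon$.

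For each defining inequality, the integer $a\cdot p-qc$ is at most $a\cdot(p-qx^*)\le2\Gamma\epsilon<1$. Hence $x\in\U$, and linear programming finds a rational outcome with utility vector $x$.

Suppose that $S,T$ witness a violation of $1$-GHR at $x$. Let $\mu_k$ equal $|S\cup T|/|S|$ on $S$, $0$ on $T\setminus S$, and $1$ elsewhere, so that $\sum_k\mu_k=n$. The polytope $\{y\in\U:y_k\ge\mu_kx_k\text{ for all }k\}$ contains a point other than $(\mu_kx_k)_k$, and so has a vertex $y$ other than this point. The numbers $q|S|\mu_kx_k$ are integers. Thus $q|S|y$ solves a nonsingular system of $n$ integer equations whose determinant is at most $\Gamma^n$ in absolute value. By Cramer's rule, $y_k-\mu_kx_k\ge1/(qn\Gamma^n)$ for some $k$. Using PF of $x^*$ in the second step,
\[
\frac1{qn\Gamma^{n+1}}\le\sum_k\frac{y_k-\mu_kx_k}{x_k^*}\le\sum_k\mu_k\frac{x_k^*-x_k}{x_k^*}\le\frac{2n\Gamma\epsilon}{q}=\frac1{2qn\Gamma^{n+1}},
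\]
a contradiction.
\end{proof}

\section{Discussion}

Several questions remain open. Theorem~\ref{thm:assign} relies on a fixed point, and we do not know whether its assignment can be found in polynomial time. Theorems~\ref{thm:matroid} and~\ref{thm:committee} match only up to a large constant, and the lower bound uses exponentially many candidates. Theorem~\ref{thm:pb} uses general additive values. For approval or cost utilities with unequal costs, we prove only the $\Omega(\sqrt n)$ bound inherited from committees. Is the error bounded by a function of $n$ in those cases?

\end{document}
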